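\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}\enspace}
\newcommand{\hyp}[1]{\par\smallskip\noindent\textbf{(H#1)}\ }

\title{Exponential mixing for reflected stochastic partial differential equations with highly degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a semilinear SPDE with polynomial drift, reflected in a ball of a Hilbert space and driven by finitely many Brownian motions, is exponentially mixing under H\"ormander's bracket condition. The noise need not act on the unstable directions, and no stable equilibrium is required. For the reflected 2D Navier--Stokes equations we show that a single Brownian motion with a generic smooth profile suffices, for every viscosity, smooth force and radius. The theorem also covers the 3D Navier--Stokes equations, without taming, reflected in a ball of $H^1$. For an arbitrary fully local monotone drift, we show that one Brownian motion of large intensity gives exponential mixing. The proofs never differentiate the reflected flow at the boundary.

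\medskip
\noindent\textbf{Keywords:} SPDEs with reflection, fully local monotone, exponential mixing, H\"ormander condition, stochastic Navier--Stokes equations

\noindent\textbf{MSC 2020:} 60H15; 37A25; 35Q30; 60J55.
\end{abstract}

\section{Introduction}

Let $V\subseteq H\subseteq V^*$ be a Gelfand triple, with $H$ a separable Hilbert space and $V$ a reflexive Banach space compactly embedded in $H$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $H$, $\|\cdot\|$ for the norm of $V$, and $\langle\cdot,\cdot\rangle$ for the duality. Let $B_r$ be the open ball of radius $r$ about the origin of $H$, and put $D=B_1$. Other radii reduce to this one by rescaling the norm.

Fix $e_1,\dots,e_m\in V$ with $e_1\neq0$, set $Qa=\sum_ja_je_j$ for $a\in\R^m$, and let $W$ be an $m$-dimensional Brownian motion. For $A:V\to V^*$, we study the long-time behaviour of
\begin{equation}\label{SEE}
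dX(t)=A(X(t))\,dt+Q\,dW(t)+dL(t),\qquad X(0)=x\in\overline D .
\end{equation}
Solutions are understood as in \cite{BZ23,LLZ}.

\begin{defn}\label{def}
A pair $(X,L)$ of progressively measurable processes solves \eqref{SEE} if, for every $T>0$:
\begin{itemize}
\item[(i)] $X$ is continuous in $H$, takes values in $\overline D$, and belongs to $L^\alpha(0,T;V)$ a.s., with $\alpha$ as in Section 2;
\item[(ii)] $L(0)=0$, and the total variation $\ell(T)$ of $L$ in $H$ over $[0,T]$ is square integrable;
\item[(iii)] the integrated form of \eqref{SEE} holds in $V^*$;
\item[(iv)] $\int_0^T(\phi(t)-X(t),dL(t))\ge0$ a.s.\ for each $\phi\in C([0,T];\overline D)$.
\end{itemize}
\end{defn}

SPDEs with a pointwise constraint go back to Nualart and Pardoux \cite{NP92}. Reflection at the boundary of a subset of a Hilbert space was studied by Barbu, Da Prato and Tubaro \cite{BDT12}, and by Brze\'zniak and Zhang \cite{BZ23}, who treated the 2D Navier--Stokes equations in a ball. Li, Li and Zhang \cite{LLZ} extended well-posedness to the fully local monotone class of \cite{RSZ24}. Their theorem is our starting point.

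The next question is whether such a constrained system has a unique statistical equilibrium. Brze\'zniak, Li and Zhang \cite{BLZ} proved exponential ergodicity, and Li, Wang and Zhang \cite{LWZ} proved an asymptotic log-Harnack inequality. These results concern the essentially elliptic regime, in which the noise acts directly on all eigenmodes below a threshold determined by the coefficients. Without reflection, Hairer and Mattingly \cite{HM06,HM08,HM11} removed this restriction: four Brownian motions suffice for the 2D Navier--Stokes equations at every viscosity. Their proof uses Malliavin calculus and second derivatives of the flow along whole trajectories. For \eqref{SEE} one has only Lipschitz estimates once the boundary is reached, and we know of no earlier hypoelliptic mixing theorem for a reflected SPDE.

The aim of this paper is to prove such a theorem. Our main result, Theorem \ref{main}, states that H\"ormander's condition implies a spectral gap in a H\"older space, and hence exponential mixing uniformly in the initial condition. For the 2D Navier--Stokes equations we also reduce the number of Brownian motions to the minimum: \emph{one} is enough if its spatial profile is generic (Proposition \ref{generic}). Theorem \ref{strong} treats all fully local monotone drifts, without a bracket condition, when one Brownian motion is sufficiently strong. The noise is additive throughout, and the rate in Theorem \ref{main} is not explicit.

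The proof of Theorem \ref{main} rests on three observations. First, reflection helps. Pushing hard in one noise direction collapses the whole ball towards one point of the sphere, from which the solution can be steered to the origin, whatever the drift. Second, near the origin the solution avoids the boundary for a short time with positive probability. There a perturbation of the noise contracts nearby solutions by any prescribed factor $\kappa$, with a probability that \emph{does not depend on $\kappa$}. Third, the expansion during the remaining time has a logarithm with bounded mean. For small $\kappa$ the logarithm of the distance therefore decreases on average, and a small power of the distance contracts.

Several ingredients come from earlier work. The use of quadratic variation to show that the linearized control operator has dense range is due to Mattingly and Pardoux \cite{MP06}; see also \cite{BM07,HM11}. Combining dense range with compactness to construct a coupling is the method of Kuksin, Nersesyan and Shirikyan \cite{KNS20} for bounded noise. We implement it through randomized constant shifts. Small powers of the distance are standard for random iterations \cite{DF99}, and the truncated metric is used as in \cite{HMS11}. Contraction of reflected Brownian motions by boundary curvature appears in \cite{CL90,BCJ06}. The transfer from high to low frequencies in Proposition \ref{generic} is in the spirit of Agrachev and Sarychev \cite{AS05}.

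Section 2 states the hypotheses. Section 3 contains the a priori estimates and the analysis near the origin. The mixing theorems are proved in Section 4 and applied in Section 5. The proofs of the a priori estimates are in the Appendix.

Conventions on constants. The letter $C$ denotes constants that may vary between occurrences and never depend on the initial conditions. A subscript records a further dependence.

\section{Framework}

Let $\alpha>1$, $q\ge2$ and $C_0,c>0$. The following conditions are imposed for all $u,v,w\in V$.

\hyp1 (Hemicontinuity) The map $\lambda\mapsto\langle A(u+\lambda v),w\rangle$ is continuous.

\hyp2 (Local monotonicity) There are measurable $\rho,\eta:V\to\R$ such that
\begin{gather*}
2\langle A(u)-A(v),u-v\rangle\le[C_0+\rho(u)+\eta(v)]\,|u-v|^2,\\
|\rho(u)|+|\eta(u)|\le C_0(1+\|u\|^\alpha)(1+|u|^q).
\end{gather*}

\hyp3 (Coercivity) $2\langle A(u),u\rangle\le C_0(1+|u|^q)-c\|u\|^\alpha$.

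\hyp4 (Growth) $\|A(u)\|_{V^*}^{\alpha/(\alpha-1)}\le C_0(1+\|u\|^\alpha)(1+|u|^q)$.

\begin{thm}[{\cite[Theorem 4.1]{LLZ}}]\label{wp}
Under \textup{(H1)--(H4)}, equation \eqref{SEE} has a unique solution for every $x\in\overline D$, and $\E\int_0^T\|X\|^\alpha dt<\infty$ for every $T$.
\end{thm}

In \cite{LLZ}, (H3) is required with $|u|^2$ in place of $|u|^q$. To reduce to that case, replace $A(u)$ by $A(u)-(|u|^2-1)_+^qu$. This does not change $A$ on $\overline D$, and it preserves (H1), (H2) and (H4), the last with a larger exponent.

We write $X^x$ for the solution, which is a measurable functional of $(x,W)$, and $P_tF(x)=\E F(X^x(t))$. By uniqueness and Lemma \ref{stab} below, $(P_t)$ is a Feller semigroup on $\overline D$.

For a positive self-adjoint operator $\Lambda$ on $H$ with compact inverse, let $V_s$ be the associated Hilbert scale, with norms $\|u\|_s=|\Lambda^{s/2}u|$. Let $V_\infty=\bigcap_sV_s$, with its Fr\'echet topology.

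\hyp5 (Polynomial structure) We have $V=V_1$, $\|\cdot\|=\|\cdot\|_1$, $\alpha=2$, and
\[
A(u)=-\Lambda u+f+\sum_{k=1}^dN_k(u,\dots,u),\qquad f,e_1,\dots,e_m\in V_\infty,\quad d\ge2 .
\]
The maps $N_k$ are symmetric and $k$-linear. For some $a\in[0,2)$ and all $s\ge1$,
\begin{equation}\label{Nk}
\|N_k(u_1,\dots,u_k)\|_{-1}\le C\prod_i\|u_i\|_{1/(k\vee2)},\qquad
\|N_k(u_1,\dots,u_k)\|_{s-a}\le C_s\prod_i\|u_i\|_s .
\end{equation}

A polynomial vector field is a finite sum of maps $u\mapsto M(u,\dots,u)$, with $M:V_\infty^k\to V_\infty$ continuous and multilinear, $k\ge0$. Put $[G_1,G_2]=DG_2\,G_1-DG_1\,G_2$. Let $\mathfrak L$ be the smallest linear space of polynomial vector fields that contains the constant fields $e_j$ and is stable under $[A,\cdot]$ and all $[e_j,\cdot]$.

\hyp6 (H\"ormander's condition) For every $u\in V_\infty$, the space $\{G(u):G\in\mathfrak L\}$ is dense in $H$.

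\begin{lem}\label{alg}
Assume \textup{(H5)}.
\begin{itemize}
\item[(i)] Conditions \textup{(H1)}, \textup{(H2)} and \textup{(H4)} hold for $q$ large enough.
\item[(ii)] Let $\mathfrak a$ be the smallest subspace of $V_\infty$ that contains $e_1,\dots,e_m$ and is closed under $N_d$. If $\mathfrak a$ is dense in $H$, then \textup{(H6)} holds.
\end{itemize}
\end{lem}

\begin{proof}
Interpolation gives $\|u\|_{1/k}^k\le|u|^{k-1}\|u\|$, so (H1) and (H4) follow from \eqref{Nk}. Let $w=u-v$, $k\ge2$ and $M=\|u\|_{1/k}+\|v\|_{1/k}$. For every $\varepsilon>0$,
\[
|\langle N_k(u,\dots,u)-N_k(v,\dots,v),w\rangle|\le CM^{k-1}|w|^{1-1/k}\|w\|^{1+1/k}\le\varepsilon\|w\|^2+C_\varepsilon M^{2k}|w|^2 .
\]
Also $|\langle N_1w,w\rangle|\le\varepsilon\|w\|^2+C_\varepsilon|w|^2$. This proves (H2). The same estimates give
\begin{equation}\label{lin}
2\langle DA(u)w,w\rangle\le-\|w\|^2+C(1+\|u\|^2)(1+|u|^{2d-2})|w|^2 .
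\end{equation}

By the Jacobi identity, $\mathfrak L$ is stable under brackets with the Lie algebra generated by $A$ and the $e_j$, and so with its own elements. If $g_1,\dots,g_d\in\mathfrak L$ are constant, then $[g_1,[\dots,[g_d,A]]]=d!\,N_d(g_1,\dots,g_d)$. Hence $\mathfrak a\subseteq\mathfrak L$.
\end{proof}

The condition in (ii) is the one used in \cite{HM11} for equations without reflection.

\section{A priori estimates and the problem near the origin}

The first three lemmas require only (H1)--(H4). They are proved in the Appendix.

\begin{lem}\label{stab}
Every solution satisfies $dL=-X\,d\ell$, and $d\ell$ is carried by $\{t:|X(t)|=1\}$. If $X,Y$ are solutions driven by the same noise, with variation processes $\ell^X,\ell^Y$, then for $s\le t$,
\begin{equation}\label{eq:stab}
|X(t)-Y(t)|\le|X(s)-Y(s)|\exp\Big(C_1\int_s^t(1+\|X\|^\alpha+\|Y\|^\alpha)\,dr-\frac12\int_s^td(\ell^X+\ell^Y)\Big).
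\end{equation}
The constant $C_1$ depends only on $A$.
\end{lem}

\begin{lem}\label{mom}
For all $\lambda,T>0$, we have $\sup_x\E\exp\big(\lambda\int_0^T\|X^x\|^\alpha dt\big)<\infty$. Consequently $\E|X^x(t)-X^y(t)|\le C_T|x-y|$ for $t\le T$.
\end{lem}

\begin{lem}\label{access}
For every $r>0$ there is $p(r)>0$ such that
\[
\P\big(|X^x(t)|<r,\ |X^y(t)|<r\big)\ge p(r)\qquad\text{for all }x,y\in\overline D,\ t\ge1 .
\]
\end{lem}

For $\tau>0$, let $\mathcal X$ be the Banach space of continuous paths $\omega:[0,\tau]\to\R^m$ with $\omega(0)=0$. Let $\mathbf P$ be Wiener measure on $\mathcal X$, and $\mathcal H$ its Cameron--Martin space. Let $\mathcal X_*$ be the set of paths whose quadratic covariations along dyadic partitions equal $\delta_{ij}t$ for all $t$. It is a Borel set of full measure.

\begin{prop}\label{local}
Assume \textup{(H3)}, \textup{(H5)} and \textup{(H6)}. There are $\tau,r\in(0,1)$, an open neighbourhood $\mathcal O$ of $0$ in $\mathcal X$, and a $C^1$ map $S:B_r\times\mathcal O\to H$ such that:
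\begin{itemize}
\item[(i)] for each $x\in B_r$, $X^x(\tau)=S(x,W)$ a.s.\ on $\{W|_{[0,\tau]}\in\mathcal O\}$;
\item[(ii)] $D_xS(x,\omega):H\to H$ is compact;
\item[(iii)] $D_\omega S(x,\omega)\mathcal H$ is dense in $H$ for all $x\in B_r$ and $\omega\in\mathcal O\cap\mathcal X_*$.
\end{itemize}
\end{prop}

\begin{proof}
\step1 \emph{The equation without reflection.} Let
\[
\mathcal Y=C([0,\tau];H)\cap L^2(0,\tau;V),\qquad \mathcal W=L^2(0,\tau;V)\cap H^1(0,\tau;V^*)\subseteq\mathcal Y .
\]
We consider
\begin{equation}\label{free}
u=v+Q\omega,\qquad v'=A(u),\qquad v(0)=x,\qquad v\in\mathcal W .
\end{equation}
By (H2), solutions are unique.

We shall use the following local regularity. If $v(s_0)\in V$, the mild form of \eqref{free} can be solved by contraction in $C([s_0,s_1];V)$ for some $s_1>s_0$. This follows from the second bound in \eqref{Nk} and
\[
\|e^{-t\Lambda}\|_{V_{s-a}\to V_{s+\varepsilon}}\le C_st^{-(a+\varepsilon)/2},\qquad 0\le\varepsilon<2-a .
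\]
Iterating these two bounds gives
\begin{equation}\label{smooth}
v\in C^1((s_0,s_1);V_\infty).
\end{equation}
In particular, we can fix $\tau$ so that for $(x,\omega)=(0,0)$ there is a solution on $[0,\tau]$ that stays in $D$.

By the first bound in \eqref{Nk} and interpolation, $A$ is a continuous polynomial map from $\mathcal Y$ to $L^2(0,\tau;V^*)$. For $u\in\mathcal Y$, the operator
\begin{equation}\label{iso}
\mathcal W\ni w\longmapsto(w'-DA(u)w,\ w(0))\in L^2(0,\tau;V^*)\times H
\end{equation}
is an isomorphism. Indeed, \eqref{lin} and Gronwall's lemma bound $w$ in $\mathcal Y$ in terms of the data, and the equation then bounds it in $\mathcal W$. These bounds are uniform along the segment joining $DA(u)$ to $-\Lambda$, so the method of continuity applies.

The implicit function theorem now gives a $C^1$ solution map $(x,\omega)\mapsto v$ on some $B_r\times\mathcal O$, with $\sup_t|u(t)|<1$. Define $S(x,\omega)=u(\tau)$. Until it first reaches the sphere, $X^x$ solves \eqref{free} with $\omega=W$. On $\{W\in\mathcal O\}$ it therefore coincides with $u$ and does not reach the sphere before $\tau$. This proves (i).

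\step2 \emph{Compactness.} We have $D_xS\,y=w(\tau)$, where $w'=DA(u)w$ and $w(0)=y$. If $y_n\rightharpoonup0$, then $w_n\rightharpoonup0$ in $\mathcal W$, so $w_n\to0$ in $L^2(0,\tau;H)$ by the Aubin--Lions lemma. By \eqref{lin}, $|w_n(\tau)|\le C_u|w_n(s)|$ for all $s\le\tau$. Hence $w_n(\tau)\to0$, which proves (ii).

\step3 \emph{Dense range.} Let $\omega\in\mathcal O\cap\mathcal X_*$, and let $\psi\in H$ be orthogonal to $D_\omega S\,\mathcal H$. Since \eqref{iso} is an isomorphism, there is $\xi\in L^2(0,\tau;V)$ such that
\begin{equation}\label{dual}
(\psi,w(\tau))=\int_0^\tau\langle w'-DA(u)w,\xi\rangle\,ds\qquad\text{for all }w\in\mathcal W\text{ with }w(0)=0 .
\end{equation}
For $h\in\mathcal H$ we have $D_\omega S\,h=w(\tau)$, where $w'=DA(u)w+Qh'$ and $w(0)=0$. Thus $(e_j,\xi)=0$ a.e.\ for every $j$.

We need an elementary fact. Let $p(s,z)=\sum_\beta c_\beta(s)z^\beta$ be a polynomial in $z\in\R^m$ whose coefficients are locally absolutely continuous on an interval $I$. Then
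\begin{equation}\label{qv}
p(s,\omega(s))=0\ \text{ on }I\qquad\Longrightarrow\qquad c_\beta=0\ \text{ on }I\text{ for all }\beta .
\end{equation}
Indeed, by Taylor's formula and the definition of $\mathcal X_*$, the dyadic quadratic variation of $p(s,\omega(s))$ on a compact subinterval equals $\int|\nabla_zp(s,\omega(s))|^2ds$ (cf.\ \cite{F81}). So $\nabla_zp(s,\omega(s))=0$ on $I$. Repeating the argument, all $z$-derivatives of $p(s,\cdot)$ vanish at $\omega(s)$, which gives \eqref{qv}.

Let $I=(s_0,s_1)$ be an interval on which \eqref{smooth} holds. Let $\mathfrak M$ be the space of polynomial vector fields $G$ such that $(G(u),\xi)=0$ a.e.\ on $I$. It contains the $e_j$. Take $G\in\mathfrak M$ and expand $G(v+Qz)=\sum_\beta z^\beta G_\beta(v)$. Apply \eqref{dual} to $w=\chi G_\beta(v)$ with $\chi\in C^1_c(I)$. This shows that $c_\beta=(G_\beta(v),\xi)$ has a locally absolutely continuous version, with
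\[
c_\beta'=\big(DG_\beta(v)A(u)-DA(u)G_\beta(v),\ \xi\big).
\]
Since $\sum_\beta c_\beta\omega^\beta=0$, \eqref{qv} shows that every $c_\beta$ vanishes. Therefore, a.e.\ on $I$,
\[
([e_j,G](u),\xi)=\sum_\beta c_\beta\,\partial_{z_j}z^\beta\big|_{z=\omega}=0,\qquad
([A,G](u),\xi)=\sum_\beta c'_\beta\,\omega^\beta=0 .
\]
It follows that $\mathfrak L\subseteq\mathfrak M$. As $\mathfrak L$ is spanned by countably many fields, (H6) gives $\xi=0$ a.e.\ on $I$.

We have $v(s_0)\in V$ for a.e.\ $s_0$, so there are such intervals arbitrarily close to $\tau$. For $g\in V$, \eqref{dual} with $w=\chi g$ and $\chi(0)=0$ shows that $(g,\xi(s))$ has a continuous version whose value at $\tau$ is $(g,\psi)$. Hence $(g,\psi)=0$ for all $g\in V$, and $\psi=0$.
\end{proof}

\section{The uniqueness of the invariant measure and exponential mixing}

For $F:\overline D\to\R$ put $[F]_\gamma=\sup_{x\ne y}|F(x)-F(y)|/|x-y|^\gamma$. The following is our main result.

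\begin{thm}\label{main}
Assume \textup{(H3)}, \textup{(H5)} and \textup{(H6)}. Then \eqref{SEE} has a unique invariant probability measure $\mu$. There are $\gamma\in(0,1)$ and $C,\lambda>0$ such that, for every $\gamma$-H\"older function $F$ and all $t\ge0$,
\begin{equation}\label{gap}
[P_tF]_\gamma+\sup_{x\in\overline D}\Big|P_tF(x)-\int F\,d\mu\Big|\le Ce^{-\lambda t}[F]_\gamma .
\end{equation}
\end{thm}

\noindent\textit{Proof of Theorem \ref{main}.} Let $\tau,r,\mathcal O,S$ be given by Proposition \ref{local}.

\step1 We construct a coupling near the origin. We write $X^x(\tau;W)$ to indicate the driving noise.

\begin{lem}\label{couple}
Let $K\subseteq B_r$ be compact. There is $p_1>0$ such that for every $\kappa\in(0,1)$ there are $\delta,C_\kappa>0$ with the following property. For $x\in K$ and $|y-x|\le\delta$, one can construct, measurably in $(x,y)$, Brownian motions $W,W'$ on $[0,\tau]$ and disjoint events $\Omega_g,\Omega_f$ such that:
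\begin{itemize}
\item[(i)] $\P(\Omega_f)\le C_\kappa|x-y|$ and $\P(\Omega_g)\ge p_1-C_\kappa|x-y|$;
\item[(ii)] $|X^x(\tau;W)-X^y(\tau;W')|\le\kappa|x-y|$ a.s.\ on $\Omega_g$;
\item[(iii)] $W'=W$ outside $\Omega_g\cup\Omega_f$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a compact set $\mathcal X_0\subseteq\mathcal O\cap\mathcal X_*$ with $p_1:=\mathbf P(\mathcal X_0)>0$. This choice does not involve $\kappa$.

At each point of $K\times\mathcal X_0$, the operator $D_xS$ is a norm limit of finite rank operators, and $D_\omega S\,\mathcal H$ is dense. Hence there is a bounded finite rank operator $R:H\to\mathcal H$ with $\|D_xS+D_\omega S\,R\|<\kappa/2$ at that point. Since $DS$ is continuous, the norm remains below $\kappa$ in a neighbourhood. By compactness and the mean value theorem, we obtain open sets $U_1,\dots,U_n\subseteq B_r\times\mathcal O$ covering $K\times\mathcal X_0$, operators $R_i$, and $\delta>0$ such that
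\begin{equation}\label{squeeze}
|S(y,\omega+R_i(y-x))-S(x,\omega)|\le\kappa|y-x|\qquad\text{if }(x,\omega)\in U_i,\ |y-x|\le\delta .
\end{equation}
All the points appearing here lie in $B_r\times\mathcal O$. Choose Lipschitz functions $\chi_i\ge0$ on $H\times\mathcal X$, vanishing outside $U_i$, whose sum is at most $1$ and equals $1$ on $K\times\mathcal X_0$. Put $\chi_0=1-\sum_{i\ge1}\chi_i$.

Fix $x,y$, and set $h_0=0$ and $h_i=R_i(y-x)$. Sample $W$, then sample an index $J$ with $\P(J=i\mid W)=\chi_i(x,W)$, and let $\widetilde W=W+h_J$. Denote by $\mathcal E_h$ the Cameron--Martin density of the shift by $h$. The law of $\widetilde W$ has density
\[
\varrho(\omega)=\sum_{i=0}^n\chi_i(x,\omega-h_i)\,\mathcal E_{h_i}(\omega)
\]
with respect to $\mathbf P$. Since $\|\mathcal E_h-1\|_{L^1(\mathbf P)}\le|h|_{\mathcal H}$,
\[
\|\varrho-1\|_{L^1(\mathbf P)}\le\sum_{i=1}^n\big(|h_i|_{\mathcal H}+\operatorname{Lip}(\chi_i)\|h_i\|_{\mathcal X}\big)\le C_\kappa|x-y| .
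\]
By maximal coupling, we can then sample $W'$ with law $\mathbf P$ so that $\Omega_f=\{W'\ne\widetilde W\}$ has probability at most $C_\kappa|x-y|$. The construction is measurable because $\varrho$ is jointly measurable in $(x,y,\omega)$.

Put $\Omega_g=\{J\ge1\}\setminus\Omega_f$. As $\P(J\ge1)\ge p_1$, (i) holds, and (iii) is clear. Finally, (ii) follows from \eqref{squeeze} and Proposition \ref{local}(i), applied to both $W$ and $W'$.
\end{proof}

\step2 Let $T=2+\tau$. We show that there are $\gamma,\varepsilon_0\in(0,1)$ such that, whenever $|x-y|\le\varepsilon_0$, some coupling $(X,Y)$ of the solutions starting from $x$ and $y$ satisfies
\begin{equation}\label{contract}
\E|X(T)-Y(T)|^\gamma\le(1-\gamma/4)|x-y|^\gamma .
\end{equation}

Put $p_0=p(r/2)/2$. By Lemma \ref{mom} we can choose $M$ so that $\int_1^2\P(\|X^x(s)\|>M)\,ds\le p_0$ for all $x$. The set $K=\{z:|z|\le r/2,\ \|z\|\le M\}$ is compact in $H$. By Lemma \ref{access}, for each $x$ there is a deterministic time $s=s(x)\in[1,2]$ such that
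\[
\P(X^x(s)\in K)\ge p_0 .
\]
Let $p_1$ be given by Lemma \ref{couple} for this $K$. The number $\kappa$ will be fixed below.

Write $\varepsilon=|x-y|$. Drive $X$ and $Y$ by the same noise on $[0,s]$. If $X(s)\in K$ and $|X(s)-Y(s)|\le\delta$, use the coupling of Lemma \ref{couple} on $[s,s+\tau]$. In all other cases, and at all later times, use the same noise. Each of $X,Y$ is then a solution driven by a Brownian motion. We keep the notation $\Omega_g,\Omega_f$, both events being empty when the lemma is not used. Since $\E|X(s)-Y(s)|\le C\varepsilon$, we have, for $\varepsilon$ small depending on $\kappa$,
\[
\P(\Omega_f)\le C_\kappa\varepsilon,\qquad \P(\Omega_g)\ge p_0p_1-C_\kappa\varepsilon\ge p_0p_1/2 .
\]

Define
\[
\Theta=C_1\int_0^T(1+\|X\|^\alpha+\|Y\|^\alpha)\,dt,\qquad Z=\Theta+\mathbf 1_{\Omega_g}\log\kappa .
\]
Lemmas \ref{stab} and \ref{couple} give
\[
|X(T)-Y(T)|\le\varepsilon e^{Z}\qquad\text{a.s.\ outside }\Omega_f .
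\]
By Lemma \ref{mom} and the Cauchy--Schwarz inequality, the exponential moments of $\Theta$ have bounds that are independent of $x$, $y$ and the coupling. In particular $\E\Theta\le C_2$, with $C_2$ independent of $\kappa$. Now fix $\kappa$ by
\[
C_2+\tfrac12p_0p_1\log\kappa=-1 .
\]
Then $\E Z\le-1$ and $\E[Z^2e^{|Z|}]\le C_\kappa$. For a sufficiently small $\gamma\in(0,1)$,
\[
\E e^{\gamma Z}\le1+\gamma\,\E Z+\gamma^2\,\E[Z^2e^{|Z|}]\le1-\gamma/2 .
\]
On $\Omega_f$ the distance is at most $2$. Therefore
\[
\E|X(T)-Y(T)|^\gamma\le(1-\gamma/2)\varepsilon^\gamma+2C_\kappa\varepsilon .
\]
As $\gamma<1$, this yields \eqref{contract} for $\varepsilon_0$ small enough.

\step3 We pass to arbitrary initial conditions. Let
\[
\mathsf d(x,y)=1\wedge(|x-y|/\varepsilon_0)^\gamma .
\]
This is a complete metric on $\overline D$, comparable to $|x-y|^\gamma$. Let $\mathsf W$ be the associated Kantorovich distance on probability measures.

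If $|x-y|\le\varepsilon_0$, then \eqref{contract} gives $\mathsf W(\delta_xP_T,\delta_yP_T)\le(1-\gamma/4)\mathsf d(x,y)$. Otherwise $\mathsf d(x,y)=1$. In that case we use the same noise for both solutions, and Lemma \ref{access} gives
\[
\mathsf W(\delta_xP_T,\delta_yP_T)\le1-(1-2^{-\gamma})\,p(\varepsilon_0/4).
\]
Thus $P_T$ is a strict contraction for $\mathsf W$ and has a unique fixed point $\mu$. Each $\mu P_t$ is also a fixed point, so $\mu$ is the unique invariant measure of the semigroup. By Lemma \ref{mom} and Jensen's inequality, the maps $P_t$, $t\le T$, are uniformly Lipschitz for $\mathsf W$. Hence
\[
\mathsf W(\nu_1P_t,\nu_2P_t)\le Ce^{-\lambda t}\,\mathsf W(\nu_1,\nu_2).
\]
Taking $(\nu_1,\nu_2)=(\delta_x,\delta_y)$ and $(\delta_x,\mu)$ proves \eqref{gap}. \qed

\bigskip
Conditions (H5) and (H6) entered only through Proposition \ref{local}, whose proof involves $A$ on an arbitrarily small ball about the origin. Outside such a ball, (H1)--(H4) are sufficient. Our next result needs no smoothness at all. It uses the last term in \eqref{eq:stab}, which comes from the curvature of the sphere.

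\begin{thm}\label{strong}
Assume \textup{(H1)--(H4)}. Fix $e\in V$ with $|e|=1$, fix $e_2,\dots,e_m$ (possibly none), and let $e_1=\sigma e$. There is a constant $C_3$, independent of $\sigma$, such that
\[
\E|X^x(t)-X^y(t)|^{1/2}\le e^{C_3(1+t)-\sigma^2t/8}\,|x-y|^{1/2} .
\]
In particular, if $\sigma^2>8C_3$, the conclusions of Theorem \ref{main} hold with $\gamma=1/2$.
\end{thm}

\begin{proof}
In this proof, constants do not depend on $\sigma$. The letter $M$ denotes martingales starting at zero that are integrals against $W_2,\dots,W_m$ and satisfy $\langle M\rangle_t\le Ct$.

Let $X^\perp=X-(X,e)e$. The noise $\sigma e\,dW_1$ drops out of It\^o's formula for $|X^\perp|^2=|X|^2-(X,e)^2$:
\[
d|X^\perp|^2\le2\langle A(X),X^\perp\rangle\,dt+C\,dt+dM-2|X^\perp|^2d\ell .
\]
By \eqref{coer} in the Appendix, with $z=(X,e)e$, it follows that
\begin{equation}\label{Vbound}
\int_0^t\|X\|^\alpha ds\le C(1+t)+M(t).
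\end{equation}
On the other hand, It\^o's formula for $|X|^2$ and (H4) give
\[
2\ell(t)\ge\sigma^2t-1-C\int_0^t(1+\|X\|^\alpha)\,ds+2\sigma\int_0^t(X,e)\,dW_1+M(t).
\]
Insert these two estimates, for $X=X^x$ and $Y=X^y$, into \eqref{eq:stab}. We obtain
\[
|X(t)-Y(t)|\le|x-y|\exp\Big(C(1+t)-\frac{\sigma^2t}{2}-\frac\sigma2\int_0^t(X+Y,e)\,dW_1+M(t)\Big).
\]
The martingale in the exponent has bracket at most $(\sigma^2+C)t$. Taking square roots and expectations proves the estimate. The last assertion follows from the contraction argument of Step 3.
\end{proof}

\section{Applications}

Theorem \ref{strong} applies to every autonomous drift covered by \cite{LLZ}, including the $p$-Laplacian, tamed Navier--Stokes and liquid crystal models. We now apply Theorem \ref{main}. In Examples 5.1--5.3 the radius of the ball is arbitrary. We write $\T=\R/2\pi\Z$ and $E_k(x)=e^{ik\cdot x}$, and we complexify $\mathfrak a$ when computing with Fourier modes.

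\medskip
\noindent\textbf{Example 5.1. (Reflected 2D Navier--Stokes equations)}
Let $H$ be the space of divergence free, mean zero fields in $L^2(\T^2;\R^2)$, and let $\Pi$ be the Leray projection. For any $\nu>0$ and smooth $f\in H$, let
\begin{equation}\label{NS}
A(u)=\nu\Delta u-\Pi(u\cdot\nabla u)+f .
\end{equation}
With $\Lambda=-\nu\Delta$, the first bound in \eqref{Nk} follows from $H^{1/2}\subseteq L^4$. The second holds with $a=3/2$, since $H^s\cdot H^s\subseteq H^{s-1/2}$ for $s\ge1$. Condition (H3) follows from $\langle u\cdot\nabla u,u\rangle=0$.

Identify a field with its vorticity $w$, and write $u(w)$ for the velocity. The norm of $H$ becomes the $H^{-1}$ norm. Up to a constant factor, $N_2$ becomes $w\circ\tilde w=u(w)\cdot\nabla\tilde w+u(\tilde w)\cdot\nabla w$, and
\begin{equation}\label{cjk}
E_j\circ E_k=c(j,k)E_{j+k},\qquad c(j,k)=(j^\perp\!\cdot k)\big(|j|^{-2}-|k|^{-2}\big),\qquad j^\perp=(-j_2,j_1).
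\end{equation}
The wave vectors $\pm(1,0),\pm(1,1)$ generate all nonzero modes under these interactions \cite{HM06}. So the four corresponding real modes give exponential mixing. In fact one profile is enough.

\begin{prop}\label{generic}
There is a residual subset $\mathcal G$ of the space of smooth fields in $H$ such that, for $e\in\mathcal G$, the algebra $\mathfrak a(e)$ generated by $e$ under $N_2$ is dense in $H$. Consequently, for every $e\in\mathcal G$, $\sigma\ne0$, $\nu>0$, smooth $f$ and every radius, the reflected equation with drift \eqref{NS} and noise $\sigma e\,dW_1$ satisfies the conclusions of Theorem \ref{main}.
\end{prop}

\begin{proof}
We work with vorticities. For $\theta\in\Z^2\setminus\{0\}$ and real $\varphi\in C^\infty(\T^2)$, put
\[
g_{\theta,\varphi}=\partial_\theta\partial_{\theta^\perp}(\varphi^2),\qquad
\mathcal V_{\theta,\varphi}=\{w:\ u(w)\cdot\theta\ne0\text{ on }\operatorname{supp}\varphi\}.
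\]

\step1 We claim that, for each $\eta>0$, the set of $w\in\mathcal V_{\theta,\varphi}$ with $\operatorname{dist}_{H^{-1}}(g_{\theta,\varphi},\mathfrak a(w))<\eta$ is open and dense in $\mathcal V_{\theta,\varphi}$, in the $C^\infty$ topology. It is open because every iterated product of $w$ depends continuously on $w$.

For density, fix a trigonometric polynomial $w_0\in\mathcal V_{\theta,\varphi}$, with velocity $u_0$, and an integer $s\ge0$. Let $b$ be a real trigonometric polynomial, to be chosen. For large integers $\mathsf k$, set
\[
n=s+8,\qquad\varepsilon=\mathsf k^{-s-4},\qquad\zeta=b\,(E_{\mathsf k\theta}+E_{-\mathsf k\theta}),\qquad w=w_0+\varepsilon\zeta .
\]
Then $w\to w_0$ in $H^s$ as $\mathsf k\to\infty$. Define $M_0(w)=w$ and $M_{i+1}(w)=w\circ M_i(w)$. We measure errors in the $\ell^1$ norm of the Fourier coefficients. All frequencies below are $O(\mathsf k)$, so by \eqref{cjk} each product costs at most a factor $O(\mathsf k)$. Hence
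\[
M_n(w)=M_n(w_0)+\varepsilon D_n+O(\varepsilon^2\mathsf k^n),\qquad D_0=\zeta,\quad D_{i+1}=w_0\circ D_i+\zeta\circ M_i(w_0).
\]

For trigonometric polynomials $g,h$ of bounded degree and size, with $g$ of mean zero,
\[
g\circ(hE_{\mathsf k\theta})=\big(i\mathsf k\,(u(g)\cdot\theta)\,h+O(1)\big)E_{\mathsf k\theta}.
\]
Since $D_1=2w_0\circ\zeta$, induction gives $D_n=2\mathsf k^n(h_{\mathsf k}E_{\mathsf k\theta}+\bar h_{\mathsf k}E_{-\mathsf k\theta})$. Here $h_{\mathsf k}$ has bounded degree and converges to $h=(iu_0\cdot\theta)^nb$. Thus
\[
G:=\frac{M_n(w)}{2\varepsilon\mathsf k^n}=h_{\mathsf k}E_{\mathsf k\theta}+\bar h_{\mathsf k}E_{-\mathsf k\theta}+O(\mathsf k^{-4})\ \in\ \mathfrak a(w).
\]

We compute the limit of $\mathsf k^2\,G\circ G$ in $H^{-1}$. The error term contributes $O(\mathsf k^{-1})$. For fixed $j,l\in\Z^2$, formula \eqref{cjk} gives
\[
c(\mathsf k\theta+j,\mathsf k\theta+l)=O(\mathsf k^{-2}),\qquad
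\mathsf k^2c(\mathsf k\theta+j,-\mathsf k\theta+l)\longrightarrow-\frac{2\,(\theta^\perp\!\cdot(j+l))\,(\theta\cdot(j+l))}{|\theta|^4}.
\]
The interactions of the first kind, and their conjugates, occur at frequencies of order $\mathsf k$. They therefore also contribute $O(\mathsf k^{-1})$ in $H^{-1}$. The remaining ones give
\[
\tfrac14|\theta|^4\,\mathsf k^2\,G\circ G\longrightarrow\partial_\theta\partial_{\theta^\perp}|h|^2
=\partial_\theta\partial_{\theta^\perp}\big((u_0\cdot\theta)^{2n}b^2\big).
\]
Choose $b$ close in $C^2$ to the smooth function $\varphi/(u_0\cdot\theta)^n$, and then take $\mathsf k$ large. As $s$ is arbitrary, the claim follows.

\step2 Let $\theta$ range over $(1,0),(1,1),(1,2)$. For each small rational disc, let $\varphi$ range over a countable dense set of test functions supported in that disc. By Step 1 and Baire's theorem, there is a residual set $\mathcal G$ of vorticities $w$ such that
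\[
w\in\mathcal V_{\theta,\varphi}\quad\Longrightarrow\quad g_{\theta,\varphi}\in\overline{\mathfrak a(w)}
\]
for all these pairs. Morse functions form an open dense set, so we may also require that $u(w)$ have finitely many zeros.

Let $w\in\mathcal G$, and let $\psi\in H^1(\T^2)$ have mean zero and annihilate $\mathfrak a(w)$. Near a point where $u(w)\ne0$, at least two of the three directions satisfy $u(w)\cdot\theta\ne0$. By polarization in $\varphi$, we get $\partial_\theta\partial_{\theta^\perp}\psi=0$ near that point for these two directions. Any two of the three operators span the same space as $\partial_1\partial_2$ and $\partial_1^2-\partial_2^2$. So $\partial_1\partial_2\psi$ and $(\partial_1^2-\partial_2^2)\psi$ are supported on a finite set.

These distributions belong to $H^{-1}(\T^2)$, which contains no nonzero distribution with finite support. Hence both vanish, and taking Fourier coefficients gives $\psi=0$. This proves density. The last assertion follows from Lemma \ref{alg} and Theorem \ref{main}.
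\end{proof}

The density statement concerns only the Euler nonlinearity. It therefore also verifies the bracket condition of \cite{HM11}, with one noise direction, for the equation without reflection.

\medskip
\noindent\textbf{Example 5.2. (Reflected 3D Navier--Stokes equations)}
Let $H$ be the space of divergence free, mean zero fields in $H^1(\T^3;\R^3)$, with norm $\|\nabla u\|_{L^2}$. Let $A$ be given by \eqref{NS}, with no taming term. The norm of $V_s$ is equivalent to that of $H^{1+s}$, and
\[
\|u\cdot\nabla v\|_{L^2}\le\|u\|_{L^6}\|\nabla v\|_{L^3}\le C|u|\,\|v\|_{1/2}.
\]
This gives the first bound in \eqref{Nk}. The second holds with $a=1$, because $H^{1+s}$ is an algebra. Also $|\langle N_2(u,u),u\rangle|\le C|u|^{3/2}\|u\|^{3/2}$, so (H3) holds with $q=6$. The reflected equation is thus globally well posed by Theorem \ref{wp}.

Force both polarizations of the wave vectors $\pm(1,0,0)$, $\pm(0,1,0)$, $\pm(0,0,1)$ and $\pm(1,1,0)$. This uses sixteen real Brownian motions. We check the bracket condition by a computation of the type in \cite{R04}. For $a\perp j$ and $b\perp k$,
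\[
N_2(aE_j,bE_k)=-\tfrac i2\,\Pi\big[\big((a\cdot k)b+(b\cdot j)a\big)E_{j+k}\big].
\]
Suppose that $j,k$ are not parallel and $|j|\ne|k|$. Taking $a$ normal to their plane and $b$ in the plane produces the normal polarization at $j+k$. Taking both in the plane produces the other polarization, as in \eqref{cjk}.

From any $k$ off the coordinate axes we can therefore take every unit lattice step. The complement of the axes in $\Z^3$ is connected and contains $(1,1,0)$, and every nonzero point on an axis is adjacent to it. So $\mathfrak a$ is dense, and Theorem \ref{main} applies for all $\nu>0$ and all smooth $f$. This says nothing about regularity of the 3D equations without reflection.

\medskip
\noindent\textbf{Example 5.3. (Reflected Cahn--Hilliard equation)}
Let $H$ be the mean zero subspace of $L^2(\T^n)$, $n=1,2$. For $\nu>0$, let $A(u)=-\nu\Delta^2u+\Delta(u^3-u)$. With $\Lambda=\nu\Delta^2$, the bounds \eqref{Nk} hold with $a=1$, because $H^{2/3}\subseteq L^6$ and $H^{2s}$ is an algebra for $s\ge1$. Condition (H3) follows from $\langle\Delta(u^3),u\rangle\le0$.

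Force $\cos x_i$, $\sin x_i$, $\cos2x_i$ and $\sin2x_i$ for $i\le n$. Since $N_3(E_j,E_k,E_l)=-|j+k+l|^2E_{j+k+l}$, every unit step within $\Z^n\setminus\{0\}$ is available. Theorem \ref{main} applies for every $\nu$, however many linearly unstable modes there are.

\medskip
\noindent\textbf{Example 5.4. (Reflection alone does not give uniqueness)}
Let $H=V=\R^2$, $A(u)=(0,u_2)$, $m=1$ and $e_1=(\sigma,0)$, with $0<\sigma^2<2$. The diameter $\{u_2=0\}$ is invariant and carries an invariant measure.

Now start from $(0,1/2)$. Then $X_2(t)=\frac12e^{t-\ell(t)}\le1$, so $\ell(t)\ge t-\log2$. It\^o's formula for $|X|^2$ gives
\[
2\,\E\int_0^tX_2^2\,ds\ge2\,\E\ell(t)-\sigma^2t-1\ge(2-\sigma^2)t-3 .
\]
The Krylov--Bogoliubov procedure therefore yields a second invariant measure, with $\int u_2^2\,d\mu>0$. Thus (H6) cannot be omitted from Theorem \ref{main}, nor the largeness of $\sigma$ from Theorem \ref{strong}.

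\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use It\^o's formula for $|\cdot|^2$ in a Gelfand triple with an additional continuous term of bounded variation in $H$, as in the uniqueness proofs of \cite{BZ23,LLZ}. By (H3), (H4) and Young's inequality,
\begin{equation}\label{coer}
2\langle A(u),u-z\rangle\le C_M-\tfrac c2\|u\|^\alpha\qquad\text{for }u\in V\cap\overline D,\ \|z\|\le M .
\end{equation}

\medskip
\noindent\textit{Proof of Lemma \ref{stab}.}
The process $L$ is continuous in $V^*$ and has bounded variation in $H$, so it is continuous in $H$. Write $dL=\mathsf n\,d\ell$ with $|\mathsf n|=1$. Optimizing Definition \ref{def}(iv) over a countable dense set of $\phi$ gives $-\int_0^T(X,\mathsf n)\,d\ell\ge\ell(T)$. Since $|X|\le1$, this forces $\mathsf n=-X$ and $|X|=1$ for $d\ell$-a.e.\ $t$.

If $|X|=1$ and $|Y|\le1$, then
\[
2(X-Y,X)=|X-Y|^2+|X|^2-|Y|^2\ge|X-Y|^2 .
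\]
Together with (H2), this gives
\[
d|X-Y|^2\le|X-Y|^2\big(2C_1(1+\|X\|^\alpha+\|Y\|^\alpha)\,dt-d\ell^X-d\ell^Y\big).
\]
Integrating proves \eqref{eq:stab}. \qed

\medskip
\noindent\textit{Proof of Lemma \ref{mom}.}
It\^o's formula for $|X|^2$ and (H3) give
\[
c\int_0^T\|X\|^\alpha dt\le1+CT+2\int_0^T(X,Q\,dW).
\]
The bracket of the martingale is at most $CT$, which proves the first assertion. The second follows from \eqref{eq:stab} and the Cauchy--Schwarz inequality. \qed

\medskip
\noindent\textit{Proof of Lemma \ref{access}.}
By the Markov property of the pair $(X^x,X^y)$, it is enough to take $t=1$. Let $e=e_1/|e_1|$, $M\ge2$ and $t_0=1-1/M$. By the Cameron--Martin theorem, there is an equivalent measure $\widetilde\P$, with a Brownian motion $\widetilde W$, under which
\[
Q\,dW=Q\,d\widetilde W+Me\,\big(\mathbf 1_{[0,t_0]}-\mathbf 1_{(t_0,1]}\big)\,dt .
\]
Its density has second moment $\exp(M^2/|e_1|^2)$ under $\P$.

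Since $|X|\le1=|e|$, we have $2(e,X-e)\le-|X-e|^2$. The reflection term in It\^o's formula for $|X-e|^2$ is nonpositive. Hence \eqref{coer} gives, on $[0,t_0]$,
\[
d|X-e|^2\le(C-M|X-e|^2)\,dt+2(X-e,Q\,d\widetilde W),
\]
with $C$ independent of $M$. It follows that $\widetilde\E|X(t_0)-e|^2\le4e^{1-M}+C/M$.

On $[t_0,1]$, compare $X$ with $z(t)=M(1-t)e\in\overline D$. The added drift cancels in $X-z$, so
\[
d|X-z|^2\le C\,dt+2(X-z,Q\,d\widetilde W).
\]
As $z(t_0)=e$ and $z(1)=0$, we obtain $\widetilde\E|X(1)|^2\le C/M$, uniformly in the initial condition.

Choose $M=M(r)$ so that the event $\{|X^x(1)|<r,\ |X^y(1)|<r\}$ has $\widetilde\P$-probability at least $1/2$. By the Cauchy--Schwarz inequality, its $\P$-probability is at least $\frac14\exp(-M^2/|e_1|^2)$. \qed

\end{document}
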